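\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\rest}{\restriction}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\IND}{\mathrm{IND}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Adding a subset of a singular $\Theta$ while preserving $AD$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $AD^++V=L(\wp(\bR))$. Ikegami and Trang showed that if $\Theta$ is regular then some poset on $\Theta$ adds a subset of $\Theta$ and preserves $AD$, and they asked whether regularity is needed. We answer their question. If $\Theta$ is singular, of any cofinality, then there is a poset which adds a subset of $\Theta$ and no set of reals, and so preserves $AD$. However, every nontrivial extension by a poset on $\Theta$ then destroys $AD$.
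\end{abstract}

Few forcing notions preserve the Axiom of Determinacy. Chan and Jackson \cite{CJ} showed that a nontrivial wellorderable poset of size less than $\Theta$ destroys it. They proved the same for posets that are surjective images of $\bR$ when $\Theta$ is regular, and Ikegami and Trang \cite{IT} removed that hypothesis. Moreover, by the Coding Lemma, an extension that has the same reals and satisfies $AD$ has no new bounded subsets of $\Theta$. Thus $\Theta$ is the least ordinal to which such an extension might add a subset.

Working in $L(\bR)$, Woodin showed that one can add subsets to sufficiently large cardinals while preserving $AD$. Cunningham did so for all regular cardinals above $\Theta^+$ and asked about $\Theta$ itself (see the introduction of \cite{IT} for this history). The best result to date is due to Ikegami and Trang \cite[Section 5]{IT}: if $AD^++V=L(\wp(\bR))$ holds and $\Theta$ is regular, then there is a poset on $\Theta$ which adds a subset of $\Theta$ and preserves $AD$. Under $AD_\bR$ their poset is $\mathrm{Add}(\Theta,1)^{\HOD}$. They showed that this poset destroys $AD$ when $\Theta$ is singular, and they left open whether the regularity of $\Theta$ is essential. The singular case includes the minimal model of $AD_\bR$, where $\cf(\Theta)=\omega$, and the minimal model of $AD_\bR+DC$, where $\cf(\Theta)=\omega_1$.

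The question has two readings, according to whether the poset is required to be on $\Theta$, and we settle both. Regularity is not needed for the existence of a poset (Theorem~\ref{main}). It is needed if the poset is to be on $\Theta$ (Theorem~\ref{small}).

Our starting point is an idea from Atmai and Sargsyan's computation of $\HOD$ in a minimal model of $AD_\bR+``\Theta$ is measurable'' \cite[Section 1.4]{AS}, where it is traced in part to \cite{CLSSSZ}. Using Vop\v{e}nka's algebra, they show that each subset of $\Theta$ is added to their $\HOD$ by a forcing which is bounded below $\Theta$. A measure on $\Theta$ is complete beyond that bound, and so extends to an $\bR$-complete measure. A singular $\Theta$ carries no such measure. We use instead a system of measures that live at bounded levels and whose completeness tends to $\Theta$. They are not $\bR$-complete, but each is $\bR$-complete for those families that are definable from a lower level, and every set is definable from some level. The Vop\v{e}nka analysis enters through Fact~\ref{odcodes} below.

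We write $\bR$ for $\omega^\omega$ and $w(A)$ for the Wadge rank of $A$. The sets of reals that are ordinal definable from $A$ and a real form an initial segment of the Wadge hierarchy. We let $\theta_A$ be its length, which depends only on $w(A)$. The following observation goes back to Solovay.

\begin{lemma}\label{theta}
Assume $AD+DC_\bR$ and that $\Theta$ is singular. Then $\theta_A<\Theta$ for every $A\subseteq\bR$.
\end{lemma}
\begin{proof}
Suppose every set of reals is ordinal definable from $A$ and a real. For $0<\xi<\Theta$ let $\pi_\xi(x,y)$ be the value at $y$ of the least $\OD_{A,x}$ surjection of $\bR$ onto $\xi$, and $0$ if there is none. Then $\pi_\xi$ maps $\bR^2$ onto $\xi$. As $\Theta$ is singular, there is a cofinal $h:\bR\to\Theta\setminus\{0\}$. Now $(z,x,y)\mapsto\pi_{h(z)}(x,y)$ maps $\bR^3$ onto $\Theta$, a contradiction.
\end{proof}

\begin{definition}
A \emph{code} is a sequence $c=(c_\xi:\xi\leq\lambda)$ of instructions that define sets of reals $(C_\xi:\xi\leq\lambda)$. Each $c_\xi$ declares $C_\xi$ to be a specified basic open set, the complement of a specified earlier set, or the union of a specified family of earlier sets. We say that $c$ \emph{codes} $C_\lambda$.
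\end{definition}

These are the usual $\infty$-Borel codes, and $AD^+$ includes the assertion that every set of reals has one. We use four published results. Where the sources for the first three assume $DC$, they can be applied in a model $L(C,\bR)$ containing the relevant objects, since $DC_\bR$ gives $DC$ there.

\begin{fact}[The Coding Lemma, {\cite[7D]{Mos}}]\label{coding}
Assume $AD$. Let $\psi:\bR\to\lambda$ be a surjection and $\leq_\psi$ the associated prewellordering. There is a set $\mathcal U\subseteq\bR^3$, projective in $\leq_\psi$, such that for every sequence $(Z_\iota:\iota<\lambda)$ of nonempty sets of reals there is a real $v$ with
\[
\emptyset\neq\{y:\exists z\,(\psi(z)=\iota\wedge(v,z,y)\in\mathcal U)\}\subseteq Z_\iota\quad\text{for all }\iota<\lambda.
\]
\end{fact}

For $E\subseteq\bR$, let $\IND(E)$ be the boldface pointclass of sets inductive over second order arithmetic with $E$ as a predicate. Let $\HYP(E)$ be its ambiguous part.

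\begin{fact}[\cite{EIAS}, \cite{Mos}]\label{ind}
Assume $AD+DC_\bR$. The class $\IND(E)$ has a universal set, contains $E$ and its complement, and is closed under finite unions and intersections and under number and real quantifiers. There are a complete set $P_E$ and an $\IND(E)$-norm $\varphi_E$ of $P_E$ onto an ordinal $\kappa_E$, both uniformly definable from $E$. The ordinal $\kappa_E$ is an uncountable regular cardinal, and the ordinals below it are the ranks of the wellfounded relations in $\HYP(E)$. The proper initial segments of the prewellordering given by $\varphi_E$ are in $\HYP(E)$, and $\varphi_E$ is bounded on each $\HYP(E)$ subset of $P_E$. Both $\IND(E)$ and $\kappa_E$ depend only on $w(E)$.
\end{fact}

\begin{fact}[Kechris \cite{Kec}; see also {\cite[Section 2]{Jac}}]\label{unions}
Assume $AD+DC_\bR$. A nonselfdual pointclass which has the prewellordering property and is closed under finite unions, finite intersections and real quantifiers is closed under wellordered unions. In particular $\IND(E)$ is closed under wellordered unions.
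\end{fact}

\begin{fact}[Woodin; see {\cite[Section 3]{CK}}]\label{odcodes}
Assume $AD^++V=L(\wp(\bR))$. If $J$ is a set of ordinals, then every $\OD_J$ set of reals has an $\OD_J$ code.
\end{fact}

\section{The main theorem}

Throughout this section we assume $AD^++V=L(\wp(\bR))$ and that $\rho=\cf(\Theta)<\Theta$. Fix a surjection $\psi:\bR\to\omega\cdot\rho$, and let $\mathcal U$ be given by Fact~\ref{coding} for $\psi$. Fix also a cofinal map $h:\rho\to\Theta$. By recursion on $\alpha<\rho$ we define the following objects.
\begin{enumerate}
\item $\xi_\alpha$ is the least ordinal greater than $\rho$, $h(\alpha)$ and $w(\leq_\psi)$, and greater than $\kappa_\beta$ and the Wadge ranks of all sets in $\Gamma_\beta$ for every $\beta<\alpha$.
\item $\zeta_\alpha=\theta_E$, where $w(E)=\xi_\alpha$.
\item $\Gamma^0_\alpha=\IND(F)$, where $w(F)=\zeta_\alpha$.
\item $\Gamma_\alpha=\IND(U)$, $\Delta_\alpha=\HYP(U)$ and $\kappa_\alpha=\kappa_U$, where $U$ is $\Gamma^0_\alpha$-complete.
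\end{enumerate}
Nothing here depends on the choice of $E$, $F$ or $U$. All these ordinals are below $\Theta$, because $\alpha<\cf(\Theta)$ and by Lemma~\ref{theta}. We have $\Gamma^0_\alpha\subseteq\Delta_\alpha$ and $\rho<\xi_\alpha<\zeta_\alpha<\kappa_\alpha$. The sequence $\vec\kappa=(\kappa_\alpha:\alpha<\rho)$ is increasing and cofinal in $\Theta$.

For $\beta\leq\gamma<\rho$, let $X_{\beta,\gamma}$ be the set of those $u\in\prod_{\beta\leq\alpha<\gamma}\kappa_\alpha$ which have uniform cofinality $\omega$. This means that there is a function $u'$ such that, for each $\alpha\in[\beta,\gamma)$, the sequence $(u'(\alpha,n):n<\omega)$ is strictly increasing with supremum $u(\alpha)$. If $\vec C=(C_\alpha:\beta\leq\alpha<\gamma)$ and each $C_\alpha$ is club in $\kappa_\alpha$, put
\[
[\vec C]=X_{\beta,\gamma}\cap\prod_{\beta\leq\alpha<\gamma}C_\alpha.
\]
This set is nonempty, as it contains the function picking the least limit point of each $C_\alpha$. Let $\nu_{\beta,\gamma}$ be the filter on $X_{\beta,\gamma}$ generated by the sets $[\vec C]$. When $\beta=\gamma$, it is the trivial ultrafilter on $\{\emptyset\}$.

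Let $X=\bigcup_{\gamma<\rho}X_{0,\gamma}$. Given $t\in X_{0,\beta}$, we call $N\subseteq X$ \emph{null over $t$} if
\[
\{u\in X_{\beta,\gamma}:t\cat u\notin N\}\in\nu_{\beta,\gamma}\quad\text{for every }\gamma\in[\beta,\rho).
\]
Taking $\gamma=\beta$, we see that this implies $t\notin N$. A set $S\subseteq X$ is a \emph{condition with stem} $t\in X_{0,\beta}$ if
\begin{enumerate}
\item $t\in S$ and every member of $S$ extends $t$,
\item if $r\in S$ and $\beta\leq\delta\leq\mathrm{dom}(r)$, then $r\rest\delta\in S$, and
\item $X\setminus S$ is null over every $r\in S$.
\end{enumerate}
Let $\bP$ be the set of conditions, ordered by inclusion. If $r\in S$, then $S_r=\{r'\in S:r\subseteq r'\}$ is a condition with stem $r$. The intersection of two conditions with the same stem is a condition.

\begin{theorem}[Main Theorem]\label{main}
Assume $AD^++V=L(\wp(\bR))$ and that $\Theta$ is singular. Let $G\subseteq\bP$ be generic over $V$. Then $V[G]$ has the same reals and the same sets of reals as $V$, and it contains a new subset of $\Theta$. In particular $V[G]\vDash AD$.
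\end{theorem}

If $\rho=\omega$, then $\bP$ is a diagonal Prikry forcing. If $\rho>\omega$, one cannot use finite stems as in Magidor forcing, since the initial segments of the generic would be new bounded subsets of $\Theta$. This is why our stems are infinite sequences from $V$. Forcing with infinite stems by means of partition properties is an idea of Henle \cite{Hen}, and it was carried out for sequences of cardinals by Apter, Henle and Jackson \cite{AHJ}.

There are two difficulties. The first is to show that $\nu_{\beta,\gamma}$ is an ultrafilter. The proof needs complete sets for the classes $\Gamma_\alpha$, and these cannot be chosen for all $\alpha<\rho$ at once, since their join would have Wadge rank at least $\Theta$. We choose them on each bounded interval by cutting a single code (Lemma~\ref{select}). The second is that the Prikry property by itself only prevents new bounded sets of ordinals. To decide a set of reals we must intersect $\bR$ many conditions. This is where the idea from \cite{AS} is used (Lemma~\ref{rcomplete}).

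\subsection{Cutting codes}

Let $\Lambda$ be a class of sets of reals which contains the basic open sets and is closed under complements. Let $c$ be a code with associated sets $(C_\xi:\xi\leq\lambda)$. Let $\xi$ be least such that $C_\xi\notin\Lambda$. If there is no such index, let $\xi$ be least such that $C_\xi=C_\lambda$. We form a code $c|\Lambda$ by discarding the instructions after $\xi$, discarding each instruction whose set has already appeared, and redirecting all references to first appearances.

The code $c|\Lambda$ is definable from $c$ and $\Lambda$. Its sets are distinct, and all but possibly the last belong to $\Lambda$. Moreover,
\begin{itemize}
\item[$(*)$] either $c|\Lambda$ codes the same set as $c$ and this set is in $\Lambda$, or $c|\Lambda$ codes a set outside $\Lambda$ which is a wellordered union of members of $\Lambda$.
\end{itemize}

\begin{lemma}\label{select}
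For each $\gamma<\rho$ there is a sequence $(U_\alpha:\alpha<\gamma)$ such that $U_\alpha$ is $\Gamma^0_\alpha$-complete.
\end{lemma}
\begin{proof}
Let $c$ code a set of Wadge rank $\xi_\gamma$. For $\alpha<\gamma$, let $\Lambda_\alpha$ be the ambiguous part of $\Gamma^0_\alpha$, and let $U_\alpha$ be the set coded by $c|\Lambda_\alpha$. The set coded by $c$ is not in $\Lambda_\alpha$, so the second alternative of $(*)$ holds. By Fact~\ref{unions}, $U_\alpha\in\Gamma^0_\alpha\setminus\Lambda_\alpha$. By Wadge's Lemma it is complete.
\end{proof}

\begin{lemma}\label{short}
For each $\beta<\rho$ there is $\eta<\kappa_\beta$ such that every wellordered sequence of distinct sets of Wadge rank less than $\zeta_\beta$ has length at most $\eta$.
\end{lemma}
\begin{proof}
Let $W\subseteq\bR^3$ be universal for the binary relations in $\Gamma^0_\beta$. Put $(e,v)\prec(e,v')$ if $W_e$ is wellfounded and $(v,v')\in W_e$. This relation is wellfounded and, by $DC_\bR$, projective in $W$. So it is in $\Delta_\beta$, and its rank $\eta$ is less than $\kappa_\beta$. Every wellfounded relation in $\Gamma^0_\beta$ has rank at most $\eta$.

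Now let $(D_\iota:\iota<\lambda)$ be a sequence as in the statement. Fix $F$ with $w(F)=\zeta_\beta$, and let $I_\iota$ be the set of reals coding a continuous reduction of $D_\iota$ to $F$. The sets $I_\iota$ are nonempty, pairwise disjoint and projective in $F$. Hence $\bigcup_{\iota<\iota'<\lambda}I_\iota\times I_{\iota'}$ is a wellfounded relation of rank $\lambda$, and it is in $\Gamma^0_\beta$ by Fact~\ref{unions}. Thus $\lambda\leq\eta$.
\end{proof}

\subsection{$\nu_{\beta,\gamma}$ is a $\kappa_\beta$-complete ultrafilter}

The next proof follows Martin's method for obtaining partition relations from boundedness (see \cite{KKMW} and \cite{Jac}).

\begin{lemma}\label{partition}
Let $\beta<\gamma<\rho$ and $0<\lambda<\kappa_\beta$, and let $(Z_\iota:\iota<\lambda)$ be a sequence of subsets of $X_{\beta,\gamma}$. Then there is a sequence of clubs $\vec C$ such that, for each $\iota<\lambda$, either $[\vec C]\subseteq Z_\iota$ or $[\vec C]\cap Z_\iota=\emptyset$. Consequently $\nu_{\beta,\gamma}$ is a $\kappa_\beta$-complete ultrafilter.
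\end{lemma}
\begin{proof}
Take $(U_\alpha:\alpha<\gamma)$ from Lemma~\ref{select}, and set $P_\alpha=P_{U_\alpha}$ and $\varphi_\alpha=\varphi_{U_\alpha}$. Below, $(\alpha,n)$ ranges over $[\beta,\gamma)\times\omega$, ordered lexicographically. For a real $v$ let
\[
K_v(\alpha,n)=\{y:\exists z\,(\psi(z)=\omega\cdot\alpha+n\wedge(v,z,y)\in\mathcal U)\}.
\]
This set is in $\Delta_\alpha$. Call $v$ \emph{valid at} $(\alpha,n)$ if $\emptyset\neq K_v(\alpha,n)\subseteq P_\alpha$. In that case put $|v|_{\alpha,n}=\sup\varphi_\alpha[K_v(\alpha,n)]$. By boundedness, $|v|_{\alpha,n}<\kappa_\alpha$.

For $Z\subseteq X_{\beta,\gamma}$ consider the following game on $\omega$. Player I produces a real $v$ and player II produces a real $v'$. If there is a pair at which one of the two is not valid, look at the least such pair. Then I loses if $v$ is not valid there, and II loses otherwise. If both are valid everywhere, the \emph{outcome} is the function
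\[
\alpha\mapsto\sup_{n<\omega}\max(|v|_{\alpha,n},|v'|_{\alpha,n}),
\]
and I wins if and only if the outcome is in $Z$.

By $AD$, the game for each $Z_\iota$ has a winning strategy for one of the players. There is a prewellordering of $\bR$ of length $\lambda$ in $\Delta_\beta$. Applying Fact~\ref{coding} to it, we get a set $\mathcal S\in\Delta_\beta$ of strategies such that each member of $\mathcal S$ is winning in the game for some $Z_\iota$, and each of these games has a winning strategy in $\mathcal S$. For $\tau\in\mathcal S$, write $\tau(v)$ for the real that $\tau$ produces when its opponent produces $v$.

For $\xi<\kappa_\alpha$, let $Y(\alpha,n,\xi)$ be the set of $v$ which are valid at all pairs up to and including $(\alpha,n)$ and satisfy $|v|_{\alpha,m}\leq\xi$ for all $m\leq n$.

\medskip
\noindent\textit{Claim.} $Y(\alpha,n,\xi)\in\Delta_\alpha$.

\smallskip
\noindent To see this, consider
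\[
Q=\bigcup_{\beta\leq\alpha'<\alpha,\ m<\omega}\{z:\psi(z)=\omega\cdot\alpha'+m\}\times P_{\alpha'}.
\]
Each term of the union is in $\Gamma^0_\alpha$, by the choice of $\xi_\alpha$. So $Q\in\Gamma^0_\alpha\subseteq\Delta_\alpha$ by Fact~\ref{unions}. The set $Y(\alpha,n,\xi)$ is projective in the four sets $\leq_\psi$, $\mathcal U$, $Q$ and $\{y\in P_\alpha:\varphi_\alpha(y)\leq\xi\}$, all of which are in $\Delta_\alpha$. This proves the claim.
\medskip

If $v\in Y(\alpha,n,\xi)$ and $\tau\in\mathcal S$, then $\tau(v)$ is valid at $(\alpha,n)$, for otherwise $\tau$ would lose this run. Hence
\[
\bigcup\{K_{\tau(v)}(\alpha,n):\tau\in\mathcal S,\ v\in Y(\alpha,n,\xi)\}
\]
is a subset of $P_\alpha$. It is in $\Delta_\alpha$ by the claim, so $\varphi_\alpha$ is bounded on it. Let $g_\alpha(n,\xi)<\kappa_\alpha$ be the least upper bound. Let $C_\alpha$ be the club of limit ordinals $\delta<\kappa_\alpha$ such that $g_\alpha(n,\xi)<\delta$ for all $n<\omega$ and $\xi<\delta$.

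Suppose $u\in[\vec C]$, and let $u'$ witness that $u$ has uniform cofinality $\omega$. By the choice of $\mathcal U$ there is a real $v$ such that, for every $(\alpha,n)$,
\[
\emptyset\neq K_v(\alpha,n)\subseteq\{y\in P_\alpha:\varphi_\alpha(y)=u'(\alpha,n)\}.
\]
Then $v\in Y(\alpha,n,u'(\alpha,n))$ for every $(\alpha,n)$. So for any $\tau\in\mathcal S$, the real $\tau(v)$ is valid everywhere and
\[
|\tau(v)|_{\alpha,n}\leq g_\alpha(n,u'(\alpha,n))<u(\alpha).
\]
Thus the outcome of the run of $\tau$ against $v$ is $u$. It follows that $[\vec C]\subseteq Z_\iota$ if I wins the game for $Z_\iota$, and that $[\vec C]\cap Z_\iota=\emptyset$ if II wins it.
\end{proof}

\begin{corollary}\label{fubini}
Let $\beta\leq\delta\leq\gamma<\rho$ and $Z\subseteq X_{\beta,\gamma}$. Then
\[
Z\in\nu_{\beta,\gamma}\iff\{r\in X_{\beta,\delta}:\{u\in X_{\delta,\gamma}:r\cat u\in Z\}\in\nu_{\delta,\gamma}\}\in\nu_{\beta,\delta}.
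\]
\end{corollary}
\begin{proof}
The set $[\vec C]$ consists of all $r\cat u$ with $r\in[\vec C\rest[\beta,\delta)]$ and $u\in[\vec C\rest[\delta,\gamma)]$. This gives the implication from left to right. Since $\nu_{\beta,\gamma}$ is an ultrafilter, the converse follows by applying it to the complement of $Z$.
\end{proof}

\subsection{$\bR$-completeness}

\begin{lemma}\label{rcomplete}
Let $\beta\leq\gamma<\rho$ and $w(E)=\xi_\beta$. Suppose that $J$ is a set of ordinals which is ordinal definable from $E$ and a real, and that $\vec\kappa$ is $\OD_J$. If $(Z_y:y\in\bR)$ is an $\OD_J$ family of members of $\nu_{\beta,\gamma}$, then $\bigcap_{y\in\bR}Z_y\in\nu_{\beta,\gamma}$.
\end{lemma}
\begin{proof}
We may assume $\beta<\gamma$. For $u\in X_{\beta,\gamma}$ let
\[
B_u=\{y\in\bR:u\notin Z_y\}.
\]
We must show that $B_u=\emptyset$ for almost every $u$. The set $B_u$ is $\OD_{J,u}$, and the pair $(J,u)$ can be regarded as a set of ordinals. By Fact~\ref{odcodes}, $B_u$ has an $\OD_{J,u}$ code. Let $c_u$ be the least one. Put $\Lambda=\{A\subseteq\bR:w(A)<\zeta_\beta\}$ and $d_u=c_u|\Lambda$. The function $u\mapsto d_u$ is $\OD_J$.

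By Lemma~\ref{short}, the lengths of the codes $d_u$ have a common bound below $\kappa_\beta$. So we may regard all of them as subsets of one ordinal $\lambda<\kappa_\beta$. Applying Lemma~\ref{partition} to the sets $\{u:\iota\in d_u\}$ for $\iota<\lambda$, we find a code $d$ such that $d_u=d$ for almost every $u$.

Since $\nu_{\beta,\gamma}$ is $\OD_J$, so is $d$. The set $B$ coded by $d$ is therefore ordinal definable from $E$ and a real. Hence $w(B)<\theta_E=\zeta_\beta$, that is, $B\in\Lambda$. So the first alternative of $(*)$ holds whenever $d_u=d$, and $B_u=B$ for almost every $u$. If some real $y$ belonged to $B$, then almost every $u$ would lie outside $Z_y$. Thus $B=\emptyset$.
\end{proof}

\subsection{The Prikry property}

Given $t\in X_{0,\beta}$ and $N\subseteq X$, let
\[
T(t,N)=\{r\in X: t\subseteq r\text{ and $N$ is null over $r\rest\delta$ whenever }\beta\leq\delta\leq\mathrm{dom}(r)\}.
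\]

\begin{lemma}\label{prune}
If $N$ is null over $t$, then $T(t,N)$ is a condition with stem $t$, and it is disjoint from $N$.
\end{lemma}
\begin{proof}
Only clause 3 in the definition of a condition needs an argument. Let $r\in T(t,N)$ have domain $\delta$, and let $\delta\leq\gamma<\rho$. Suppose $\delta\leq\delta'\leq\gamma$ and $\delta'\leq\gamma'<\rho$. Since $N$ is null over $r$, Corollary~\ref{fubini} shows that for $\nu_{\delta,\gamma}$-almost every $u$,
\[
\{u'\in X_{\delta',\gamma'}:((r\cat u)\rest\delta')\cat u'\notin N\}\in\nu_{\delta',\gamma'}.
\]
There are at most $\rho$ pairs $(\delta',\gamma')$, and $\rho<\kappa_\delta$. So almost every $u$ has this property for all of them. For such $u$ we have $r\cat u\in T(t,N)$.
\end{proof}

\begin{lemma}\label{prikry}
Let $S$ be a condition with stem $t$ and let $\sigma$ be a sentence of the forcing language. There is a condition $S^\sigma\subseteq S$ with stem $t$ which decides $\sigma$. It is uniformly definable from $\vec\kappa$, $S$ and the names occurring in $\sigma$.
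\end{lemma}
\begin{proof}
Let $N_0$ be the set of stems of conditions $S'\subseteq S$ that force $\sigma$, and let $N_1$ be the set of stems of conditions $S'\subseteq S$ that force $\neg\sigma$. Conditions with the same stem are compatible, so $N_0\cap N_1=\emptyset$.

If $S'$ witnesses that $r\in N_i$, then $S'\subseteq N_i$, because $S'_{r'}$ witnesses $r'\in N_i$ for each $r'\in S'$. So, by Corollary~\ref{fubini}, if almost every extension of $t$ of length $\gamma$ is in $N_i$, the same is true at every greater length. If neither $N_0$ nor $N_1$ were null over $t$, both would therefore contain almost every extension of $t$ of some one length. As they are disjoint, one of them is null over $t$.

Let $i$ be least such that $N_i$ is null over $t$, and put $S^\sigma=T(t,N_i\cup(X\setminus S))$. By Lemma~\ref{prune} this is a condition with stem $t$, contained in $S$ and disjoint from $N_i$. The stem of any extension of $S^\sigma$ belongs to $S^\sigma$. Thus if $i=0$ no extension of $S^\sigma$ forces $\sigma$, and if $i=1$ no extension forces $\neg\sigma$. In both cases $S^\sigma$ decides $\sigma$.
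\end{proof}

\subsection{$\bP$ adds a subset of $\Theta$ and no set of reals}

\begin{lemma}\label{nonew}
Forcing with $\bP$ adds no subset of $\bR^V$.
\end{lemma}
\begin{proof}
Let $\dot A$ be a name for a subset of $\bR^V$ and let $S$ be a condition. Since $V=L(\wp(\bR))$, the triple $(\vec\kappa,\dot A,S)$ is ordinal definable from a set of reals. That set has a code, so the triple is ordinal definable from a set of ordinals $J_0$. In turn, $J_0$ is ordinal definable from some $D\subseteq\bR$.

Choose $\beta<\rho$, at least the length of the stem of $S$, such that $\xi_\beta>w(D)$. Choose $t\in S$ with domain $\beta$ and a set $E$ with $w(E)=\xi_\beta$. Then $D$ is Wadge reducible to $E$. Also $t\subseteq\xi_\beta\times\xi_\beta$, and the Wadge order below $E$ gives an $\OD_E$ surjection of $\bR$ onto $\xi_\beta$. By Fact~\ref{coding}, $t$ is ordinal definable from $E$ and a real. Hence a set of ordinals $J$ that codes $(J_0,t)$ satisfies the hypotheses of Lemma~\ref{rcomplete}.

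For $y\in\bR$, let $S^y\subseteq S_t$ be the condition with stem $t$ deciding $\check y\in\dot A$ that is given by Lemma~\ref{prikry}. The function $y\mapsto S^y$ is $\OD_J$. For each $\gamma\in[\beta,\rho)$, apply Lemma~\ref{rcomplete} to the sets
\[
Z_y=\{u\in X_{\beta,\gamma}:t\cat u\in S^y\}.
\]
We conclude that $N=X\setminus\bigcap_{y\in\bR}S^y$ is null over $t$. By Lemma~\ref{prune}, $T(t,N)$ is a condition contained in every $S^y$. It extends $S$ and decides $\check y\in\dot A$ for all $y$, so it forces $\dot A$ to equal a set in $V$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. By Lemma~\ref{nonew}, $V[G]$ has no new subset of $\omega$, hence no new real, and hence no new set of reals. The two models thus have the same games on $\omega$ and the same strategies. So $AD$ holds in $V[G]$, and $\Theta$ is unchanged.

Let $f$ be the union of the stems of the conditions in $G$. Every condition has members of all sufficiently large lengths below $\rho$, so $f$ is a function from $\rho$ to $\Theta$. Suppose $g:\rho\to\Theta$ is in $V$, and let $S$ be a condition whose stem has length $\beta$. Since $\nu_{\beta,\beta+1}$ is nonprincipal, there is $r\in S$ of length $\beta+1$ with $r(\beta)\neq g(\beta)$. Then $S_r$ forces $f\neq g$. Therefore $f\notin V$, and the image of $f$ under G\"odel's pairing function is a new subset of $\Theta$. \qed

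\section{Posets on $\Theta$ and some remarks}

The poset of Ikegami and Trang has size $\Theta$, and ours is larger. We now show that this is unavoidable. Only $AD$ is needed.

\begin{theorem}\label{small}
Assume $AD$ and that $\Theta$ is singular. Let $\bQ$ be a poset whose underlying set is contained in $\Theta$, and let $G\subseteq\bQ$ be generic over $V$. If $G\notin V$, then $AD$ fails in $V[G]$.
\end{theorem}
\begin{proof}
Suppose $AD$ holds in $V[G]$. We write $\Theta$ for $\Theta^V$. Our first claim is in the spirit of the theorem of Groszek and Slaman \cite{GS} on perfect sets of ground model reals, but in our situation it has a direct proof.

\medskip
\noindent\textit{Claim 1.} $V[G]$ has no new reals.

\smallskip
\noindent The set $(2^\omega)^V$ is uncountable in $V[G]$, since a name for an enumeration of it would wellorder it in $V$. By the perfect set property there is in $V[G]$ a continuous injection $k:2^\omega\to2^\omega$ whose range is contained in $V$. Let $\dot k\subseteq\omega\times\bQ$ be a name for a real coding $k$, and let $M=L[\bQ,\dot k]$. As $M$ has only countably many reals in $V$, there is $c\in V$ which is Cohen generic over $M$. Now $G$ is generic over $M[c]$, so $c$ is Cohen generic over $M[G]$ by the product lemma.

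The real $k(c)$ has a $\bQ$-name in $M[c]$. It belongs to $V$, so one condition in $G$ decides all of its digits. Hence $k(c)\in M[c]$. Let $\dot b\in M$ be a Cohen name for $k(c)$, and let $q\subseteq c$ force over $M[G]$ that $k(\dot c)=\dot b$. Write $O_s$ for the basic open set given by $s\in2^{<\omega}$. By continuity, for all $s\supseteq q$ and $s'\in2^{<\omega}$,
\[
k[O_s]\subseteq O_{s'}\iff s\Vdash s'\subseteq\dot b.
\]
So this relation between $s$ and $s'$ is in $M$. Given $x\in O_q$ in $V[G]$, the real $y=k(x)$ is in $V$, and therefore so is the tree
\[
\{s\supseteq q:\forall s'\,(k[O_s]\subseteq O_{s'}\rightarrow s'\subseteq y)\}.
\]
Its only infinite branch in $V[G]$ is $x$. By K\"onig's Lemma it has a branch in $V$, so $x\in V$. This proves Claim 1.
\medskip

For each nonzero $\lambda<\Theta$, apply Fact~\ref{coding} in $V[G]$ to a surjection of $\bR$ onto $\lambda$ that lies in $V$. The resulting set $\mathcal U$ is in $V$ by Claim 1. It follows that $V[G]$ has no new bounded subset of $\Theta$. Let $p_0\in G$ force this, and also force that the generic filter is not in $V$. The rest of the proof is a counting argument in an inner model of choice.

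Let $\rho=\cf(\Theta)$, and let $\vec\lambda=(\lambda_\alpha:\alpha<\rho)$ be an increasing sequence of cardinals greater than $\rho$ which is cofinal in $\Theta$. Put $M'=L[\bQ,\vec\lambda]$. For $p\leq_\bQ p_0$ and $\beta<\rho$, let
\[
\Val(p,\beta)=\{a\subseteq\lambda_\beta:\exists q\leq_\bQ p\ (q\Vdash\dot G\cap\lambda_\beta=\check a)\}.
\]
Each such $a$ can be read off from $q$ and $\bQ$, so the function $\Val$ belongs to $M'$. Cardinalities below are computed in $M'$.

\medskip
\noindent\textit{Claim 2.} For all $p\leq_\bQ p_0$ and $\alpha<\rho$ there is $\beta<\rho$ with $|\Val(p,\beta)|\geq\lambda_\alpha$.

\smallskip
\noindent Suppose not. Let $I$ be the set of all ordinals $\min(a\triangle b)$, where $a$ and $b$ are distinct members of $\Val(p,\beta)$ for some $\beta<\rho$. Then $|I|\leq\lambda_\alpha$. Let $H$ be generic with $p\in H$. The set $H\cap I$ is coded by a subset of $\lambda_\alpha$, so it is in $V$. For each $\beta$, the set $H\cap\lambda_\beta$ is the only member of $\Val(p,\beta)$ that agrees with $H$ on $I\cap\lambda_\beta$. Thus $H\in V$, contrary to the choice of $p_0$. This proves Claim 2.
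\medskip

Let $\beta(p,\alpha)$ be the least $\beta$ as in Claim 2. For $\alpha,\beta<\rho$, the family
\[
\{\Val(p,\beta):p\leq_\bQ p_0,\ p\in\lambda_\alpha,\ \beta(p,\alpha)=\beta\}
\]
consists of at most $\lambda_\alpha$ sets, each of size at least $\lambda_\alpha$. Working in $M'$, pick by recursion two previously unused points from each of these sets, and let $K_{\alpha,\beta}$ consist of the first point of each pair. Then $K_{\alpha,\beta}$ meets every set in the family and contains none of them.

Let $\dot Z$ name the set $\{(\alpha,\beta)\in\rho\times\rho:\dot G\cap\lambda_\beta\in K_{\alpha,\beta}\}$. Given $p\leq_\bQ p_0$, take $\alpha$ with $p\in\lambda_\alpha$. Then $p$ does not decide whether $(\alpha,\beta(p,\alpha))\in\dot Z$. So $p_0$ forces that $\dot Z$ is a new subset of $\rho\times\rho$. As $\rho<\Theta$, this is a contradiction.
\end{proof}

Combining Theorems~\ref{main} and~\ref{small} with the theorem of Ikegami and Trang for regular $\Theta$, we obtain the following.

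\begin{corollary}
Assume $AD^++V=L(\wp(\bR))$. Then there is a poset which adds a subset of $\Theta$ and preserves $AD$. There is such a poset on $\Theta$ if and only if $\Theta$ is regular.
\end{corollary}

Two questions remain. When $\cf(\Theta)>\omega$, even the set of stems of $\bP$ cannot be wellordered, while Theorem~\ref{small} excludes only wellorderable posets of size at most $\Theta$.

\begin{question}
Assume $AD^++V=L(\wp(\bR))$ and $\omega<\cf(\Theta)<\Theta$. Is there a wellorderable poset which adds a subset of $\Theta$ and preserves $AD$?
\end{question}

The hypothesis $V=L(\wp(\bR))$ was used in Fact~\ref{odcodes}, and in Lemma~\ref{nonew} to make each name definable from a bounded level. The partition property and the Prikry property do not depend on it.

\begin{question}
Assume $AD^+$ and that $\Theta$ is singular. Must there be a poset which adds a subset of $\Theta$ and preserves $AD$?
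\end{question}

\end{document}
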